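\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{The relativistic Calogero model with spin\\ in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relativistic Calogero model in an external field is extended to arbitrary
spin and statistics, and a harmonic and a linear potential are added. In the
whole confining range the resulting difference Hamiltonian is shown to be
unitarily equivalent to the nonrelativistic elliptic Inozemtsev Hamiltonian.
Consequences are derived for its spectrum, eigenfunctions and integrability.
\end{abstract}

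\section{Introduction}\label{sec1}
A system of $N$ particles on the line with inverse square interaction remains
exactly soluble inside a harmonic well \cite{cal}. The relativistic version of
this interaction is quantized by difference operators \cite{rui1}. Van Diejen
coupled it to a confining external field \cite{die1} and found the spectrum and
eigenfunctions for spinless bosons \cite{die2,die3}. The eigenfunctions involve
multivariable continuous Hahn polynomials, whose norms, recurrence relations and
higher difference equations were obtained in \cite{die4}.

Later work went in several directions. Odake and Sasaki found deformations for
which finitely many levels can be computed \cite{os}. More general external
fields already occur in \cite{die1}, and Vrabec recently constructed commuting
integrals for a number of trigonometric ones \cite{vra}. Without external field,
spin has been incorporated by means of $R$-matrices \cite{bghp,lps}.

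The solution in \cite{die2,die3} depends on a fine tuning. The potential part of
the Hamiltonian is a harmonic well, whose strength and centre are exactly such
that the degree of a polynomial is not raised. Here we remove this restriction by
adding a potential $\sum_j(\gamma x_j^2+\kappa x_j)$, and we allow arbitrary spin
and statistics. Our main result (Section~\ref{sec5}) is that for all $\gamma>-4$
this \emph{relativistic rational} model is unitarily equivalent to the
\emph{nonrelativistic elliptic} model of Inozemtsev \cite{ino}, with modulus
$k^2=-\gamma/4$. The threshold $-4$ is sharp. We obtain essential
self-adjointness, a complete set of eigenfunctions with entire reduced wave
functions, all eigenvalues up to an explicit uniform error, and (for
$\gamma\ne0$) $N$ commuting difference operators. At $\gamma=\kappa=0$ the
spectrum and eigenfunctions are found in closed form for every spin, and the
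spinless case is the result of \cite{die2,die3}. To our knowledge both the
$N$-particle equivalence and the solution with spin are new.

The method has several antecedents. For $N=1$, Jacobi and continuous Hahn
polynomials are related by the Fourier transform; see Koelink \cite{koe}, who
extends operator formulas of Bateman and Pasternack. One-particle difference
operators of Heun type are studied in \cite{vz}. The duality between the rational
relativistic and the hyperbolic nonrelativistic model without external field is
due to Ruijsenaars \cite{rui2}, and our intertwiner is an algebraic substitute for
its quantum version, the Opdam--Cherednik transform \cite{opd,che}. The device of
applying Cherednik operators to a factorized function was used by Zhang
\cite{zha} for root systems of type $BC$.

\section{The Quantum Inozemtsev Model}\label{sec2}
Let $M$ be a finite-dimensional Hilbert space with a unitary representation
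$\tau\mapsto P_\tau$ of the permutations of $1,\dots,N$. The trivial
representation describes spinless bosons and the regular one distinguishable
particles. For bosons or fermions with $s$ spin states,
$M=(\mathbb C^s)^{\otimes N}$ and the transposition $P_{j,k}$ is plus or minus the
flip. We write $S_{j,k}$ for the transposition of two variables, and abbreviate
$S_j=S_{j,j+1}$, $P_j=P_{j,j+1}$.

Fix $g\ge0$, $g_0,g_1>-\frac12$, $\gamma>-4$ and $\kappa,\nu\in\mathbb R$. We use
the Jacobi functions with $k^2=-\gamma/4$, and put
\[
\ell=2K=\int_0^\pi\bigl(1+\tfrac{\gamma}{4}\sin^2\vartheta\bigr)^{-1/2}d\vartheta .
\]
The Hamiltonian
\begin{align}
H_I={}&\sum_j\Bigl(-\frac{\partial^2}{\partial q_j^2}
+\frac{g_0(g_0-1)}{2(1-\cn q_j)}+\frac{g_1(g_1-1)}{2(1+\cn q_j)}+W(q_j)\Bigr)\notag\\
&+\sum_{j<k}\sum_{\pm}\frac{g(g-P_{j,k})}{1-\cn(q_j\pm q_k)},\label{HI}\\
W={}&\frac{\gamma(1+4\nu^2)\cn^2-8\kappa\nu\cn-\kappa^2\sn^2}{16\dn^2}\label{W}
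\end{align}
acts in the space of $\psi\in L^2((0,\ell)^N;M)$ with $S_{j,k}\psi=P_{j,k}\psi$.

For $\gamma\neq0$, $(1-\cn q)^{-1}$ equals $2\wp(q)$ plus a constant, where $\wp$
has the period lattice of $\cn$. The half periods are $0$, $\ell$ and the two
zeros of $\dn$. At these zeros $W$ has double poles with coefficients
$g_l(g_l-1)$, $l=2,3$, where
\begin{equation}\label{g23}
g_{2,3}=\tfrac12+i(\nu\pm\tilde\nu),\qquad \tilde\nu=\kappa/\sqrt{\gamma(\gamma+4)} .
\end{equation}
So $H_I$ is the spin version of Inozemtsev's Hamiltonian with five couplings, up
to a constant and a multiple of the conserved quantity $\sum_{j<k}P_{j,k}$.

In terms of $y_j=\frac12(1-\cn q_j)\in[0,1]$, the addition formula for $\cn$ gives
\begin{equation}\label{add}
\sum_\pm\frac1{1-\cn(q_j\pm q_k)}
=\frac{y_j+y_k-2y_jy_k+2\gamma y_j(1-y_j)y_k(1-y_k)}{(y_j-y_k)^2}.
\end{equation}
Let $\cQ$ and $\cQ^\infty$ consist of the polynomial and the smooth functions
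$f:[0,1]^N\to M$ with $S_{j,k}f=P_{j,k}f$. We set
\[
\Omega(y)=\prod_jy_j^{g_0/2}(1-y_j)^{g_1/2}\prod_{j<k}|y_j-y_k|^g,\qquad
\rho_j=\tfrac12(g_0+g_1)+(N-j)g,
\]
and $\rho^2=\sum_j\rho_j^2$. The boundary conditions are fixed by taking
$\Omega\cQ^\infty$ as the domain of $H_I$.

\paragraph{The trigonometric case.}
For $\gamma=\kappa=0$ we have the $BC_N$ spin Sutherland model, whose solution is
known (cf.\ \cite{fin}). We recall it in the form needed later. If $P_{j,k}=1$,
then $H_I\Omega=\rho^2\Omega$ \cite{op}. Hence, for any $M$,
$\Omega^{-1}H_I\Omega-\rho^2$ is given by
\begin{equation}\label{J}
\cJ=-\sum_j\Delta^{-1}\partial_{y_j}\Delta\,y_j(1-y_j)\partial_{y_j}
+g\sum_{j<k}\frac{y_j+y_k-2y_jy_k}{(y_j-y_k)^2}(1-S_{j,k}),
\end{equation}
with $\Delta=\Omega^2\prod_j(y_j(1-y_j))^{-1/2}$. The poles at $y_j=y_k$ cancel,
so $\cJ$ preserves polynomials and is continuous on $C^\infty([0,1]^N)$.
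Integration by parts shows that it is symmetric there for the weight $\Delta$.

The one-body part of $\cJ$ sends $y_j^p$ to $p(p+g_0+g_1)y_j^p$ plus a multiple of
$y_j^{p-1}$. The part belonging to the pair $j,k$ sends $y_j^py_k^r$, $p\ge r$, to
$2gp\,y_j^py_k^r$ plus monomials $y_j^{p'}y_k^{r'}$ with $p',r'<p$ and
$p'+r'\le p+r$. Thus $\cJ$ is triangular for the dominance order on the sorted
exponents $\vec n=(n_1\ge\dots\ge n_N\ge0)$, where $\vec n'\le\vec n$ means that
no partial sum of $\vec n'$ exceeds that of $\vec n$. The diagonal entries are
\begin{equation}\label{En}
E_{\vec n}=\sum_jn_j(n_j+2\rho_j).
\end{equation}
They decrease strictly when a box of the diagram of $\vec n$ is removed or moved
down, so $E_{\vec n'}<E_{\vec n}$ for $\vec n'<\vec n$. Let $M_{\vec n}$ be the
space of $e\in M$ with $P_{j,k}e=e$ whenever $n_j=n_k$. As $\vec n$ varies and $e$
runs through a basis of $M_{\vec n}$, the polynomials
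\begin{equation}\label{Jn}
J_{\vec n,e}=\prod_{\vec n'<\vec n}\frac{\cJ-E_{\vec n'}}{E_{\vec n}-E_{\vec n'}}\;
\sum_\tau y_{\tau(1)}^{n_1}\cdots y_{\tau(N)}^{n_N}\,P_\tau e
\end{equation}
therefore form a basis of $\cQ$, with $\cJ J_{\vec n,e}=E_{\vec n}J_{\vec n,e}$. In
particular $\cJ$ is essentially self-adjoint on $\cQ$ and on $\cQ^\infty$.

\paragraph{The general case.}
In the spirit of Komori and Takemura \cite{kt}, we compare $H_I$ with the
trigonometric Hamiltonian $H_T$ rescaled to $(0,\ell)$. The eigenvalues of $H_T$ are
\begin{equation}\label{ET}
(\pi/\ell)^2\sum_j(n_j+\rho_j)^2,\qquad\text{each counted $\dim M_{\vec n}$ times.}
\end{equation}
Its natural variable is $\tilde y=\sin^2(\pi q/2\ell)$. Both $y$ and $\tilde y$ are
even, analytic and $2\ell$-periodic in $q$, and their only critical points are
nondegenerate ones at $0$ and $\ell$. So $y\mapsto\tilde y$ is a diffeomorphism of
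$[0,1]$, and the two domains $\Omega\cQ^\infty$ coincide. The function
\[
\delta(q)=\frac1{1-\cn q}-\frac{(\pi/\ell)^2}{1-\cos(\pi q/\ell)}
\]
is analytic on $\mathbb R$. Hence $B=H_I-H_T$ is a bounded Hermitian potential, of
norm at most
\begin{equation}\label{eps}
\varepsilon=N\max|W|+N\Bigl((N-1)g(g+1)+\tfrac12\sum_{l=0,1}|g_l(g_l-1)|\Bigr)\max|\delta| .
\end{equation}
It follows that $H_I$ is essentially self-adjoint and bounded below, with compact
resolvent. As $\cQ$ is dense in $\cQ^\infty$, the space
$\Omega\prod_j\phi(y_j)\,\cQ$ is a core for every smooth $\phi$ without zeros on
$[0,1]$.

All eigenfunctions lie in $\Omega\cQ^\infty$. To see this, write one as
$\Omega(\tilde y)\sum_df_d$, where $f_d$ is a polynomial of degree $d$ in
$\tilde y$ orthogonal to those of lower degree. On this layer $\cJ\ge d^2/N-d$. The
cosine series of $B$ gives $B=\sum_lB_l$, where $B_l$ is a Hermitian polynomial of
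degree $l$ in $\tilde y$ whose supremum norm is exponentially small in $l$. Since
$B_l$ changes $d$ by at most $l$, the eigenvalue equation yields
\[
d^2\|f_d\|\le c\sum_{d'}e^{-c'|d-d'|}\|f_{d'}\|,\qquad c'>0 .
\]
By iteration, $\|f_d\|$ decays faster than any power of $d$. By Markov's
inequality, $|f_d|$ exceeds half its maximum on a cube with side of order
$d^{-2}$, and the $\Delta$-measure of such a cube is at least of the order of a
fixed power of $1/d$. Every $C^l$ norm of $f_d$ is thus at most a polynomial in $d$
times $\|f_d\|$, and $\sum_df_d$ is smooth.

\section{Dunkl Derivatives and Creation Operators}\label{sec3}
Let $z_j=e^{t_j}$ be distinct positive variables and $\partial_j=\partial/\partial z_j$.
The Dunkl derivatives \cite{dun}
\[
D_j=\partial_j-g\sum_{k\ne j}(z_j-z_k)^{-1}S_{j,k}
\]
commute, and satisfy $[D_j,z_k]=-gS_{j,k}$ for $k\ne j$ and
$[D_j,z_j]=1+g\sum_{k\ne j}S_{j,k}$. Put
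\[
\hat u_j=-z_jD_j-g\sum_{k<j}S_{j,k},\qquad C=S_1\cdots S_{N-1},\qquad\hat\varpi=z_1C,
\]
so that $\hat u_1=-z_1D_1$ and $\hat u_N=1-D_Nz_N$. These are Cherednik's operators
\cite{che}. The $\hat u_j$ commute, $S_j$ commutes with $\hat u_k$ for
$k\ne j,j+1$, and for $j<N$
\begin{equation}\label{daha}
S_j\hat u_j-\hat u_{j+1}S_j=g,\qquad\hat\varpi\hat u_j=\hat u_{j+1}\hat\varpi,\qquad
\hat\varpi\hat u_N=(\hat u_1+1)\hat\varpi .
\end{equation}
With $G_{j,k}=g(g-S_{j,k})/(z_j-z_k)^2$ one has
\begin{align}
\sum_j\hat u_j&=-\sum_j\partial_{t_j},\quad\ \sum_jD_j=\sum_j\partial_j,\quad\
\sum_jz_jD_jz_j=\sum_jz_j\partial_jz_j,\label{s0}\\
\sum_j\hat u_j^2&=\sum_j\partial_{t_j}^2-\sum_{j<k}2z_jz_kG_{j,k},\label{s1}\\
\sum_jD_jz_jD_j&=\sum_j\partial_jz_j\partial_j-\sum_{j<k}(z_j+z_k)G_{j,k},\label{s2}\\
\sum_jz_jD_jz_jD_jz_j&=\sum_jz_j\partial_jz_j\partial_jz_j
-\sum_{j<k}z_jz_k(z_j+z_k)G_{j,k}.\label{s3}
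\end{align}
In Eq.~\ref{s0} the transpositions cancel in pairs, and Eq.~\ref{s1} is the usual
expression for the Sutherland Hamiltonian \cite{bghp}. Eq.~\ref{s2} follows by
expanding: the three-body terms drop out because the cyclic sum of
$z_k/((z_k-z_j)(z_k-z_l))$ vanishes. Eq.~\ref{s3} is its image under
$\psi(z)\mapsto(z_1\cdots z_N)^{-1}\psi(1/z)$, which turns $D_j$ into $-z_jD_jz_j$.

\paragraph{The intertwiner.}
Let $a,b$ be complex numbers with positive real parts, let $y_j=z_j/(1+z_j)$, and
define for polynomials $p(u_1,\dots,u_N)$
\begin{equation}\label{U}
Up=p(\hat u_1,\dots,\hat u_N)\,\Phi,\qquad
\Phi=\prod_jy_j^a(1-y_j)^{\bar b}\prod_{j<k}|y_j-y_k|^g .
\end{equation}
To compute $U$, introduce
$\nabla_j=\partial_{y_j}+g\sum_{k\ne j}(y_j-y_k)^{-1}(1-S_{j,k})$ and
\[
\eta_j=y_j\nabla_j+g\sum_{k<j}S_{j,k},\qquad A_j=y_j(\nabla_jy_j+a+\bar b-1).
\]
We have $\Phi=\prod_jz_j^a(1+z_j)^{-a-\bar b-(N-1)g}\prod_{j<k}|z_j-z_k|^g$, as well
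as $z_j\partial_j=y_j(1-y_j)\partial_{y_j}$ and
$z_j/(z_j-z_k)=y_j(1-y_k)/(y_j-y_k)$. This gives the first of the following
identities, and the others follow from it because $\nabla_Ny_N=\eta_N+1$:
\begin{equation}\label{conj}
\begin{split}
\Phi^{-1}\hat u_j\Phi&=A_j-\eta_j-a,\\
\Phi^{-1}\hat\varpi(\bar b-\hat u_N)\Phi&=A_1C,\\
\Phi^{-1}\hat\varpi^{-1}(a+\hat u_1)\Phi&=C^{-1}(1-y_1)(\nabla_1y_1-\nabla_1+a+\bar b-1).
\end{split}
\end{equation}

The $\eta_j$ are diagonal in the basis of nonsymmetric Jack polynomials. If the
label of such a polynomial is a rearrangement of $\vec n$, its eigenvalues are a
rearrangement of the numbers $n_j+(N-j)g$ \cite{opd,ks}. Hence
$\nabla_jy_j+a+\bar b-1$, being conjugate to $\eta_N+a+\bar b$, is invertible in
each degree. Every nonconstant monomial is therefore of the form $A_jf$ with $f$
homogeneous. By induction on $d$, $\Phi^{-1}U$ maps the polynomials of degree
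$\le d$ in $u$ onto those in $y$. Counting dimensions, we see that \emph{$U$ is a
bijection from $\mathbb C[u]$ to $\Phi\,\mathbb C[y]$.}

Let $T_j$ be the shift $u_j\to u_j+1$, let $\varpi=T_1C$, and put
\[
\sigma_j=S_j+\frac{g}{u_j-u_{j+1}}(1-S_j),\qquad
\varpi_+=(a+u_1)\varpi,\qquad\varpi_-=(\bar b-u_N)\varpi^{-1}.
\]
Then
\begin{equation}\label{int}
\begin{aligned}
Uu_j&=\hat u_jU,& U\varpi_+&=\hat\varpi(\bar b-\hat u_N)U,\\
U\sigma_j&=S_jU,& U\varpi_-&=\hat\varpi^{-1}(a+\hat u_1)U .
\end{aligned}
\end{equation}
Indeed, $u_j,\sigma_j,\varpi$ obey the commutation rules listed for
$\hat u_j,S_j,\hat\varpi$, so it suffices to test these equations on $p=1$. There
they reduce to $S_j\Phi=\Phi$ and
$\hat\varpi(\bar b-\hat u_N)\Phi=(a+\hat u_1)\Phi$. The latter follows from
Eq.~\ref{conj} and $\eta_11=0$.

In particular the $\sigma_j$ generate a representation $\tau\mapsto\sigma_\tau$ of
the permutation group. Its invariants are the symmetric polynomials. Let $\cA$ be
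the algebra generated by $u_j,\sigma_j,\varpi_\pm$. By Eqs.~\ref{conj} and
\ref{int}, each element of $\cA$ acts on $f=\Phi^{-1}Up$ as an operator that is
continuous on $C^\infty([0,1]^N)$.

\paragraph{Creation operators.}
The difference operators
\[
Z_j=\sigma_{j-1}\cdots\sigma_1\,\varpi_+\,\sigma_{N-1}\cdots\sigma_j
\]
are of the kind used by Knop for interpolation polynomials \cite{kno}. They are
carried by $\Phi^{-1}U$ to the $A_j$. Consider
\[
\cG=\prod_j\frac{\Gamma(\eta_j+a+\bar b)}{\Gamma((N-j)g+a+\bar b)} .
\]
This operator is symmetric in the $\eta_j$, so it commutes with permutations. The
relations in Eq.~\ref{daha}, applied to $-\eta_j$ and $y_1C$, give
$\cG y_1C=y_1C(\eta_N+a+\bar b)\cG$. Hence $A_j=\cG y_j\cG^{-1}$. So the $Z_j$
commute, and since $\cG1=1$,
\begin{equation}\label{inv}
U^{-1}(\Phi f)=(\cG^{-1}f)(Z_1,\dots,Z_N)\,1 .
\end{equation}

\section{The Relativistic Model with Spin}\label{sec4}
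Let $x_j$ be the particle positions and $u_j=ix_j$. With $w(u)=(a+u)(b+u)$ and
$\bar w(u)=(\bar a-u)(\bar b-u)$, the coefficients and the ground state of
\cite{die3} are
\begin{gather*}
V_j=w(u_j)\prod_{k\ne j}\Bigl(1+\frac g{u_j-u_k}\Bigr),\qquad
\overline V_j=\bar w(u_j)\prod_{k\ne j}\Bigl(1-\frac g{u_j-u_k}\Bigr),\\
\Psi_0=\prod_{j<k}\Bigl|\frac{\Gamma(g+u_j-u_k)}{\Gamma(u_j-u_k)}\Bigr|
\prod_j|\Gamma(a+u_j)\Gamma(b+u_j)| .
\end{gather*}
As in the model without external field \cite{lps}, spin enters through Yang's
$R$-matrix. It governs the exchange of particles,
\begin{equation}\label{exch}
S_jF=P_jR_{j,j+1}F,\qquad R_{j,k}=\frac{u_j-u_k-gP_{j,k}}{u_j-u_k-g},
\end{equation}
and it dresses the shift operators:
\begin{align*}
\mathbf T_j^+&=R_{j+1,j}\cdots R_{N,j}\;T_j\;R_{j,N}\cdots R_{j,j+1},\\
\mathbf T_j^-&=R_{j,j-1}\cdots R_{j,1}\;T_j^{-1}\,R_{1,j}\cdots R_{j-1,j}.
\end{align*}
For real positions $R_{j,k}$ is unitary. The Hilbert space consists of the
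functions in $L^2(\mathbb R^N;M)$ obeying Eq.~\ref{exch}. Let $\cP$ be the space of
$M$-valued polynomials obeying Eq.~\ref{exch}, or equivalently $\sigma_jF=P_jF$.
Note that $U\cP=\Phi\cQ$.

Our Hamiltonian is $H=\Psi_0\cH\Psi_0^{-1}$ on the domain $\Psi_0\cP$, where
\begin{equation}\label{H}
\cH=\sum_j\Bigl(V_j(\mathbf T_j^+-1)+\overline V_j(\mathbf T_j^--1)
+\gamma x_j^2+\kappa x_j\Bigr)+g\sum_{j<k}(1-P_{j,k})
\end{equation}
and $\gamma,\kappa\in\mathbb R$. The last term is a constant on each isotypic
component of $M$. For $P_{j,k}=1$ and $\gamma=\kappa=0$ this is the Hamiltonian of
\cite{die3}. We choose the origin of the line such that $\mathrm{Im}(a+b)=0$. This
costs no generality, since a translation affects the added potential only through
$\kappa$ and a constant.

\paragraph{The domain is dense.}
If $u_j-u_k\ne0,g$ for all $j\ne k$, the numbers $(\sigma_\tau p)(u)$ arise from the
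values of $p$ on the orbit of $u$ by an invertible matrix, triangular in the Bruhat
order. As $\sum_\tau(\sigma_\tau p)P_\tau e\in\cP$, the values of $F\in\cP$ can be
prescribed at finitely many such points in distinct orbits. In particular, a matrix
difference operator with rational coefficients is determined by its action on $\cP$.

Suppose that $\Psi$ is orthogonal to $\Psi_0\cP$, and let $F\in\cP$. The function
$\langle\Psi,F\rangle_M\Psi_0$ is symmetric and orthogonal to all symmetric
polynomials, so its moments vanish. By Stirling's formula it is integrable against
$e^{c|x|}$ for some $c>0$, so it is zero. As the values of $F$ span $M$ almost
everywhere, $\Psi=0$.

\paragraph{An algebraic form of $\cH$.}
Consider the following elements of $\cA$:
\begin{align*}
B_j^+&=\sigma_{j-1}\cdots\sigma_1\,(b+u_1)\varpi_+\,\sigma_{N-1}\cdots\sigma_j,\\
B_j^-&=\sigma_j\cdots\sigma_{N-1}\,(\bar a-u_N)\varpi_-\,\sigma_1\cdots\sigma_{j-1}.
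\end{align*}
By Eq.~\ref{int},
\begin{equation}\label{B}
\begin{split}
UB_j^+U^{-1}&=(b-z_jD_j)\,z_j\,(\bar b-1+D_jz_j),\\
UB_j^-U^{-1}&=(\bar a-1+D_jz_j)\,z_j^{-1}(a-z_jD_j).
\end{split}
\end{equation}
The sums over $j$ are permutation invariant, so $\sum_jB_j^\pm$ preserves $\cP$. We
claim that on $\cP$
\begin{equation}\label{BT}
\sum_jB_j^+=\sum_jV_j\mathbf T_j^+,\qquad\sum_jB_j^-=\sum_j\overline V_j\mathbf T_j^- .
\end{equation}
Eliminating the permutations by Eq.~\ref{exch} turns $B_j^+$ into a combination of
$T_1,\dots,T_j$ with rational matrix coefficients. So $T_N$ arises only in $B_N^+$,
on taking the term $(1-g/(u_l-u_{l+1}))S_l$ from each $\sigma_l$. This gives
$V_NT_N=V_N\mathbf T_N^+$. The involution $R_{j+1,j}P_jS_j$ fixes $\cP$ pointwise,
so conjugation by it leaves the difference operator $\sum_lB_l^+$ unchanged. This
conjugation maps the $T_{j+1}$ term to the $T_j$ term, and it maps
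$V_{j+1}\mathbf T_{j+1}^+$ to $V_j\mathbf T_j^+$. The first identity follows by
descending induction. The second follows likewise, starting from the term
$\overline V_1T_1^{-1}$ in $B_1^-$. In particular $\cH$ preserves $\cP$.

\section{Spectrum and Eigenfunctions}\label{sec5}
The parameters of the two models are matched by
\begin{equation}\label{par}
g_0=2\,\mathrm{Re}\,a-\tfrac12,\qquad g_1=2\,\mathrm{Re}\,b-\tfrac12,\qquad
\nu=\mathrm{Im}(a-b).
\end{equation}

\medskip\noindent\textbf{Theorem.}
{\itshape Let $N$ and $M$ be arbitrary, $g\ge0$,
$\mathrm{Re}\,a>0$, $\mathrm{Re}\,b>0$ and $\kappa\in\mathbb R$.
\begin{enumerate}
\item[i.] For $\gamma>-4$, $H$ is essentially self-adjoint, and its closure is
unitarily equivalent to that of $H_I-\rho^2$.

\item[ii.] For $\gamma>-4$ there is an orthonormal basis of eigenfunctions
$\Psi_0F$, where $F$ is entire and satisfies Eq.~\ref{exch} and the difference
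equation $\cH F=EF$ on $\mathbb C^N$.

\item[iii.] For $\gamma>-4$ and every $r$, the $r$th eigenvalue of $H+\rho^2$
differs from the $r$th smallest number in Eq.~\ref{ET} by at most the constant
$\varepsilon$ of Eq.~\ref{eps}. For $\gamma>0$, the spectrum of
$H+N\kappa^2/(4\gamma+16)$ is invariant under $\nu\leftrightarrow\tilde\nu$.

\item[iv.] For $\gamma=\kappa=0$ a complete set of eigenfunctions is
\[
\Psi_{\vec n,e}=\Psi_0\;(\cG^{-1}J_{\vec n,e})(Z_1,\dots,Z_N)\,1,
\]
with $e$ running through a basis of $M_{\vec n}$. The eigenvalues are
\[
E_{\vec n}=\sum_jn_j\bigl(n_j+a+\bar a+b+\bar b-1+2(N-j)g\bigr).
\]

\item[v.] For $\gamma\le-4$, no self-adjoint extension of $H$ is bounded below
with compact resolvent.
\end{enumerate}}

For trivial $M$, Part \emph{iv} returns the spectrum of \cite{die2}. (The term $-1$
is present there but is missing in \cite{die3}.) For general $\gamma,\kappa$ we claim
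no closed formula for the eigenvalues: already at $N=1$ they are those of Heun's
equation. The symmetry in Part \emph{iii} shows that, up to a shift of the energy, a
constant force can be traded for an imaginary part of $a-b$.

The proof consists in showing that $U$ carries one Hamiltonian to the other, that
it is isometric, and that its inverse extends to smooth functions.

\paragraph{Transformation of the Hamiltonian.}
Summing the residues of $w(\zeta)\prod_k(1+g/(\zeta-u_k))$, and of its analogue with
$\bar w$ and $-g$, gives
\[
\sum_j(V_j+\overline V_j)=\sum_j\bigl(w(u_j)+\bar w(u_j)\bigr)+c_0,\qquad
c_0=g(g_0+g_1+1)\binom N2+2g^2\binom N3 .
\]
The scalar potential in $\cH$ is thus a combination of $1$, $\sum u_j$ and
$\sum u_j^2$, the last with coefficient $-2-\gamma$. Now expand Eq.~\ref{B} and use
Eqs.~\ref{s0}--\ref{s3} and \ref{BT}. For every real $\gamma$ we find
$U\cH=\hat HU$ on $\cP$, where
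\begin{equation}\label{Hhat}
\hat H=\sum_jh_j+\sum_{j<k}\Bigl(\frac{z_jz_k(\mu(t_j)+\mu(t_k))}{(z_j-z_k)^2}\,
g(g-P_{j,k})+g(1-P_{j,k})\Bigr)-c_0 .
\end{equation}
Here $\mu(t)=z+z^{-1}+2+\gamma$, and $h_j$ is the copy in the variable $t_j$ of
\begin{align*}
h={}&(b-\partial_t)z(\bar b+\partial_t)+(\bar a+\partial_t)z^{-1}(a-\partial_t)\\
&-w(-\partial_t)-\bar w(-\partial_t)-\gamma\partial_t^2+i\kappa\partial_t .
\end{align*}
Write $a=a_1+i\nu/2$, $b=b_1-i\nu/2$ and $\lambda=(\kappa-\nu\mu')/2$. Completing
the square gives
\begin{equation}\label{h}
\begin{split}
h={}&\Bigl(i\partial_t+\frac\lambda\mu\Bigr)\mu\Bigl(i\partial_t+\frac\lambda\mu\Bigr)
-\frac{\lambda^2}\mu+\frac{\nu^2}4(z+z^{-1}-2)\\
&+a_1(a_1-1)z^{-1}+b_1(b_1-1)z-2a_1b_1 .
\end{split}
\end{equation}

Let $\gamma>-4$, so that $\mu>0$, and put $q=\int_{-\infty}^t\mu^{-1/2}dt$. Since
$dy=y(1-y)dt$ and $\mu=\gamma+1/(y(1-y))$, we get $y=\frac12(1-\cn q)$, as in
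Section~\ref{sec2}. Moreover
\begin{equation}\label{mu}
\mu=\frac{4\dn^2}{\sn^2},\qquad\mu'=-\frac{4\cn}{\sn^2},\qquad
\frac{\mu'^2}{\mu}=z+z^{-1}-2-\gamma\frac{\cn^2}{\dn^2}.
\end{equation}
Multiplication by
\[
\chi=\mu^{1/4+i\nu/2}\exp\Bigl(-\frac{i\kappa}2\int_{-\infty}^t\frac{dt}\mu\Bigr)
\]
is unitary from $L^2(dt)$ to $L^2(dq)$. It turns the first term of Eq.~\ref{h} into
$-\partial_q^2+\mu''/4-\mu'^2/(16\mu)$. With Eq.~\ref{mu} this yields
\[
\chi h\chi^{-1}=-\partial_q^2+\frac{g_0(g_0-1)}{4y}+\frac{g_1(g_1-1)}{4(1-y)}+W(q)
-\frac{(g_0+g_1)^2}4 .
\]
The fraction in Eq.~\ref{Hhat} equals the right-hand side of Eq.~\ref{add} minus
$1$. The constants therefore add up to
$-\frac N4(g_0+g_1)^2-g(g-1)\binom N2-c_0=-\rho^2$. With $X=\prod_j\chi(t_j)$ we
conclude that
\begin{equation}\label{main}
XU\,\cH=(H_I-\rho^2)\,XU\quad\text{on }\cP,\qquad X\Phi=\Omega\prod_j\phi(y_j),
\end{equation}
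where
\[
\phi(y)=\bigl(1+\gamma y(1-y)\bigr)^{1/4+i\nu/2}
\exp\Bigl(-\frac{i\kappa}2\int_0^y\frac{dy}{1+\gamma y(1-y)}\Bigr)
\]
is smooth and has no zeros on $[0,1]$. For $\gamma=\kappa=0$ we have $\phi=1$, and
$\Phi^{-1}U$ carries $\cH$ to $\cJ$.

\paragraph{Isometry.}
Consider two inner products on $\mathbb C[u]$, normalized by $(1,1)=1$:
\begin{align*}
(p,p')_1&=c_1\sum_\tau\int_{\mathbb R^N}\sigma_\tau p\;\overline{\sigma_\tau p'}\;\Psi_0^2\,dx,\\
(p,p')_2&=c_2\int_{\mathbb R^N}Up\;\overline{Up'}\,dt .
\end{align*}
The first is modelled on Opdam's Plancherel formula \cite{opd}. We show directly
that they coincide.

The $\sigma_\tau$ are unitary for both. Put
$\tilde u_j=u_j-\frac g2\sum_{k\ne j}\mathrm{sgn}(k-j)\,\sigma_{(jk)}$. Then
\[
U\tilde u_jU^{-1}=-\partial_{t_j}+\frac g2\sum_{k\ne j}\frac{z_j+z_k}{z_j-z_k}S_{j,k},
\]
which is Heckman's operator \cite{hec}. So $\tilde u_j$ is skew-symmetric for the
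second product. (There are no boundary terms, as $\Phi$ is continuous and decays
exponentially.) The same formula shows that
$\sigma_\tau\tilde u_j=\tilde u_{\tau(j)}\sigma_\tau$, that is,
\[
\sigma_\tau\tilde u_jp=u_{\tau(j)}\,\sigma_\tau p
-\frac g2\sum_{k\ne j}\mathrm{sgn}(\tau(k)-\tau(j))\,\sigma_{\tau\circ(jk)}p .
\]
For real $x$ the vector $(\sigma_\tau p)_\tau$ is thus multiplied by an imaginary
diagonal matrix plus a real antisymmetric one. So $\tilde u_j$ is skew-symmetric for
the first product too.

Multiplication by $p'$ lies in the algebra generated by the $\tilde u_j$ and
$\sigma_\tau$, so it has the same adjoint $p'^*$ for both products. Hence
$(p,p')_i=(p'',1)_i$ for $i=1,2$, with one and the same symmetric polynomial
$p''=\frac1{N!}\sum_\tau\sigma_\tau p'^*p$.

Let $\cH_0$ be the spinless operator with $\gamma=\kappa=0$. It is conjugate to
$\cJ$, and $E_{\vec n}>0$ for $\vec n\ne0$. So every symmetric polynomial is a
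constant plus $\cH_0p$ for some symmetric $p$. It remains to show that
$(\cH_0p,1)_i=0$.

For $i=2$ this holds because $|\Phi|^2dt=\Delta\,dy$, $\cJ$ is symmetric and
$\cJ1=0$. For $i=1$, continue $\Psi_0^2$ meromorphically. The functional equation of
the gamma function gives $T_j(\overline V_j\Psi_0^2)=V_j\Psi_0^2$. This function is
holomorphic and decays exponentially in the strip $-1\le\mathrm{Re}\,u_j\le0$.
Shifting the contour, we get
\[
\int\Psi_0^2V_j\,T_jp\,dx=\int\Psi_0^2\overline V_j\,p\,dx,\qquad
\int\Psi_0^2\overline V_j\,T_j^{-1}p\,dx=\int\Psi_0^2V_j\,p\,dx .
\]
So $(\cH_0p,1)_1=0$, and the two products agree.

\paragraph{Proof of i, iii and iv.}
For $F\in\cP$ we have $\sigma_\tau F=P_\tau^{-1}F$. Applying the last result to the
components of $F$, we see that $\Psi_0F\mapsto XUF$ is a constant multiple of an
isometry. By Eq.~\ref{main} it maps the dense domain $\Psi_0\cP$ onto the core
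$\Omega\prod_j\phi(y_j)\cQ$ of $H_I$, and it intertwines $H$ with $H_I-\rho^2$. This
proves Part \emph{i}.

Part \emph{iv} now follows from Eqs.~\ref{En}, \ref{Jn} and \ref{inv}. The estimate
in Part \emph{iii} is the min-max principle for $H_I=H_T+B$. Finally,
$\kappa^2\sn^2=4\gamma\tilde\nu^2(\dn^2-\cn^2)$ shows that
$W+\kappa^2/(4\gamma+16)$ is symmetric in $\nu$ and $\tilde\nu$.

\paragraph{Proof of ii.}
We claim that $f\mapsto p=U^{-1}(\Phi f)$ is continuous from the topology of
$C^\infty([0,1]^N)$ to that of locally uniform convergence on $\mathbb C^N$.

Each shift $T^m$, $m\in\mathbb Z^N$, is a word in the $S_j$ and $\varpi^{\pm1}$. The
algebra $\cA$ contains $\varpi_\pm$ and
$(u_j-u_{j+1}-g)S_j=(u_j-u_{j+1})\sigma_j-g$. Hence $\varphi_mT^m\in\cA$ for some
nonzero polynomial $\varphi_m$. The isometry then gives, for some $c$ and $l$,
\[
\|\Psi_0\,\varphi_mT^mp\|_{L^2}\le c\,\|f\|_{C^l}.
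\]
Fix an integer $L>1$. Choose a polynomial $\varphi\ne0$ such that $T^m\varphi$ is
divisible by $\varphi_m\prod_{j<k}(u_j-u_k)$ for all $m\in\{\pm L\}^N$. By
Stirling's formula, $\Psi_0\ge c\,e^{-|x|^2/2}\prod_{j<k}|x_j-x_k|$. So the entire
function $\varphi\,p\,\exp(\sum_ju_j^2)$ has $L^2$ norm $O(\|f\|_{C^l})$ on each of
the planes $\mathrm{Re}\,u=m$. By Fourier inversion and the Schwarz inequality it is
$O(\|f\|_{C^l})$ pointwise for $|\mathrm{Re}\,u_j|\le L-1$. The factor $\varphi$ is
removed on smaller compact sets by the maximum principle, applied on small circles
that avoid its zeros. As $L$ is arbitrary, the claim follows.

By Section~\ref{sec2}, an eigenfunction of $H_I-\rho^2$ with eigenvalue $E$ has the
form $X\Phi f$ with $f\in\cQ^\infty$. Approximate $f$ in $C^\infty$ by
$f^{(r)}\in\cQ$, and let $F^{(r)}=U^{-1}(\Phi f^{(r)})$. Then $F^{(r)}\to F$ and
$\cH F^{(r)}\to EF$ locally uniformly, with $F$ entire, while $\Psi_0F^{(r)}$
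converges in $L^2$ to the corresponding eigenvector. The exchange relation and the
difference equation pass to the limit.

\paragraph{Proof of v.}
For every real $\gamma$, $H$ is unitarily equivalent to $\hat H$ on $\Phi\cQ$. The
domain of the closure contains $\Phi\cQ^\infty$, because $\cH$ is given by an element
of $\cA$. So we may test with $\psi(t)e$, extended by the exchange symmetry, where
$\psi$ is real, smooth and compactly supported in $t_1>\dots>t_N$. The first order
terms of $h$ do not contribute, and the energy is
$\int\sum_j\mu(t_j)(\partial_{t_j}\psi)^2dt$ plus potential terms.

If $\gamma<-4$, then $\mu<0$ near $0$, and oscillating $\psi$ give arbitrarily
negative energy. If $\gamma=-4$, then $\mu=O(t^2)$. By Eq.~\ref{Hhat} the functions
$r^{N/2}\psi(rt)$ then have bounded energy as $r\to\infty$. They have constant norm
and tend weakly to zero, which is impossible for an operator that is bounded below
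with compact resolvent. This completes the proof of the theorem.

\section{Integrability}\label{sec6}
\emph{For $\gamma>-4$, $\gamma\ne0$, the operator $\cH$ is one of $N$ algebraically
independent commuting matrix difference operators with rational coefficients, all
preserving $\cP$.}

We deduce this from a result of Etingof, Felder, Ma and Veselov
\cite[Theorem 3.1 and Section 6]{efmv}; its use for spin systems follows Chalykh
\cite{cha}. The signed permutations act on the $N$th power of the elliptic curve.
Assign the coupling $g$ to the mirrors $q_j=\pm q_k$, and $g_0,\dots,g_3$ to the
mirrors where $q_j$ is a half period. There exist commuting invariant
differential-reflection operators $L_r=\sum_j\partial_{q_j}^{2r}+(\text{lower
order})$, $r=1,\dots,N$, with poles only on the mirrors, such that:
\begin{enumerate}
\item[(a)] On functions even in each $q_j$, $-L_1$ equals $H_I$ with $S_{j,k}$ in
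place of $P_{j,k}$, up to a constant and a multiple of $\sum_{j<k}S_{j,k}$.
\item[(b)] Let $\zeta=0$ be a mirror, with reflection $s$ and coupling $g'$. Near the
orbit of a generic point on it, $L_r$ lies in the algebra generated by the group, the
holomorphic functions, the derivatives along the mirror, and
$\partial_\zeta-g'\zeta^{-1}s$.
\end{enumerate}
Property (b) says that $L_r$ is a section of the sheaf of Cherednik algebras, like
the elliptic Dunkl operators from which it is built.

The even functions are the functions of $z$, and $\chi'/\chi$ is rational in $z$. So
on even functions there is a unique expansion
\[
I_r=X^{-1}L_rX=\sum_{m,\tau}c_{m,\tau}(z)\,D_1^{m_1}\cdots D_N^{m_N}\,\tau
\]
with rational coefficients. We show that these are Laurent polynomials.

Near a generic point of $z_j=z_k$, the $z_l$ are local coordinates and $z_j-z_k$ is
odd under the reflection. The algebra in (b) then acts through the algebra generated
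by the permutations, the holomorphic functions and the $D_l$. The latter is spanned
over the holomorphic functions by the $D^m\tau$, so the $c_{m,\tau}$ have no pole there.

Near a zero of $\mu$, the factor $\chi$ is $\zeta^{g'}$ times a nonvanishing even
holomorphic function, with $g'=g_2$ or $g_3$. The operator
$\partial_\zeta-g'\zeta^{-1}s$ preserves the holomorphic multiples of
$(\zeta^2)^{g'/2}$. So $I_r$ preserves holomorphic functions near the orbit of a
generic point of $\mu(t_j)=0$, and again the coefficients have no pole. Only poles at
$z_j=0$ remain, as claimed.

At $y_j=0,1$ the same argument applies to $X\Phi$, which by Eq.~\ref{main} has the
exponents $g_0,g_1$ there. For $f\in\mathbb C[y]$, the rational function
$\Phi^{-1}I_r\Phi f$ thus has no poles at finite $y$. So $I_r$ preserves
$\Phi\,\mathbb C[y]$.

Having Laurent coefficients, $I_r$ is a combination of words in
$\hat u_j,S_j,\hat\varpi^{\pm1}$. For a one-variable polynomial $\varphi\neq0$, the
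operator $[\varphi]=\prod_j\varphi(\hat u_j)$ commutes with the $\hat u_j$ and $S_j$.
Let
\[
\varphi^*(u)=\varphi(u-1)\varphi(u)\varphi(u+1)(\bar b-u-1)(a+u-1).
\]
By Eq.~\ref{daha},
\[
[\varphi^*]\hat\varpi\in\hat\varpi(\bar b-\hat u_N)\,\mathbb C[\hat u]\,[\varphi],\qquad
[\varphi^*]\hat\varpi^{-1}\in\hat\varpi^{-1}(a+\hat u_1)\,\mathbb C[\hat u]\,[\varphi].
\]
Induction on the length of the words, together with Eq.~\ref{int}, gives a $\varphi$
with $\prod_j\varphi(u_j)\,U^{-1}I_rU\in\cA$. So $U^{-1}I_rU$ is a finite combination
of shifts and permutations with rational coefficients. It commutes with the
$\sigma_j$, hence preserves $\cP$, and there Eq.~\ref{exch} turns it into a matrix
difference operator.

These operators commute, and the leading symbols of the $L_r$ show that they are
algebraically independent. By (a) and Eq.~\ref{main}, the first may be replaced by
$\cH$. The argument does not cover $\gamma=0$, where the curve degenerates. For the
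spinless model with $\gamma=\kappa=0$ the integrals are given in \cite{die1,die4}.

\section{The Nonrelativistic Limit}\label{sec7}
Take $\kappa=0$ and use the scaling of \cite{die3}: $u_j=ix_j/\beta$,
$a=(\beta^2\omega)^{-1}$, $b=(\beta^2\omega')^{-1}$. Put $\omega_0=\omega+\omega'$. On
polynomials in $x$ one has $\sigma_j=S_j+O(\beta)$ and
\[
Y=\varpi\sigma_{N-1}\cdots\sigma_1=1-i\beta\nabla_1+O(\beta^2),
\]
where $\nabla_j$ now refers to the variables $x$. Insert this in
$B_1^++B_1^-=w(u_1)Y+Y^{-1}\bar w(u_1+1)$ and sum over the particles. As $\beta\to0$,
the algebraic form of $\beta^2\omega\omega'\cH$ tends, on each polynomial, to
\[
\sum_j\bigl(-\nabla_j^2+2\omega_0x_j\partial_{x_j}+\gamma\omega\omega'x_j^2\bigr).
\]
Conjugation with $\prod_{j<k}|x_j-x_k|^g\exp(-\frac12\omega_0\sum_jx_j^2)$ turns this into
\[
\sum_j\Bigl(-\frac{\partial^2}{\partial x_j^2}+(\omega_0^2+\gamma\omega\omega')x_j^2\Bigr)
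+\sum_{j\ne k}\frac{g(g-S_{j,k})}{(x_j-x_k)^2}-\omega_0N\bigl(1+(N-1)g\bigr).
\]
This is the Calogero Hamiltonian with exchange terms \cite{bhv}, now obtained in all
symmetry sectors. For $\omega=\omega'$ its squared frequency is $(4+\gamma)\omega^2$,
which vanishes exactly at the threshold $\gamma=-4$ of the relativistic model.

\end{document}
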